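\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\bs}{\mathbf s}
\newcommand{\ff}{\mathsf f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Fluctuations in quantum and vector SK models]{Fluctuations of the free energy of quantum and vector Sherrington--Kirkpatrick models in an external field}
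\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05, 82B44; Secondary: 82B10, 82D30.}
\keywords{Quantum spin glass, Vector spins, Central limit theorem, Self-overlap.}

\begin{abstract}
We consider Sherrington--Kirkpatrick models with spins in the unit ball of a Hilbert space. They include the XY and Heisenberg spin glasses and, through its path integral, the quantum model in a transverse field. In an external field, we prove that the log partition function has variance of order $N$ and is asymptotically normal whenever the variational problem for the self-overlap has a unique solution. Replica symmetry is not assumed. We then prove uniqueness in several regimes. For the quantum model this gives a central limit theorem for all transverse fields and all non-zero longitudinal fields, down to half the classical critical temperature. At each lower temperature it gives one for all such fields outside a compact set. For classical vector spins it gives one at every temperature, for almost every single-site anisotropy.
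\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sec:intro}
The Sherrington--Kirkpatrick (SK) model in a transverse field is the basic mean-field model of a quantum spin glass. Its partition function is an integral over spin trajectories, which makes it a vector spin glass with infinite-dimensional spins. The limiting free energy is known, both for vector spins~\cite{Pan18} and for the quantum model~\cite{AB20,MW25}.

The next question is how the free energy fluctuates around its mean. For Ising spins in an external field, Chen, Dey, and Panchenko~\cite{CDP17} proved a central limit theorem at every temperature. Their proof rests on a disorder chaos estimate~\cite{Chen13}, obtained from a detailed study of the scalar Parisi equation. To our knowledge, neither result was available for the quantum model, or for XY or Heisenberg spins at low temperature. These models also have a feature that Ising spins lack. Their self-overlap is an additional order parameter, and several values of it may coexist.

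We show that such coexistence is the only possible obstruction to Gaussian fluctuations (Theorem~\ref{thm:general}), and we give three criteria that exclude it (Proposition~\ref{prop:unique}). The consequences for the quantum model are collected in Theorem~\ref{thm:quantum}. The proofs use neither the Parisi formula nor any information on the Parisi measure.

\subsection{The model}
Let $\cH$ be a separable real Hilbert space with inner product $s\cdot s'$, and let $P$ be a Borel probability measure on its closed unit ball $\B$. Let $g=(g_{ij})_{1\le i<j\le N}$ be independent standard Gaussian variables. Let $W$ be the symmetric matrix with zero diagonal and $W_{ij}=g_{ij}/\sqrt N$ for $i<j$. For $\beta>0$ and $\bs\in\B^N$, set
\[
H_N(\bs):=\beta\sum_{i<j}W_{ij}\,s_i\cdot s_j,\qquad
Z_N:=\int e^{H_N}\,dP^{\otimes N},\qquad
Y_N:=\frac{\ln Z_N-\E\ln Z_N}{\sqrt N}.
\]
The Gibbs average is denoted by $\la\cdot\ra$. Single-site terms are part of $P$. We say that $P$ \emph{has an external field} if $P(ds)\propto e^{w\cdot s}P_0(ds)$, where $w\in\cH$, the probability measure $P_0$ is invariant under $s\mapsto-s$, and $\int(w\cdot s)^2dP_0>0$.

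The quantum SK model with transverse field $b\ge0$ and longitudinal field $h\in\R$ is defined on $(\mathbb C^2)^{\otimes N}$ by
\[
\hat H_N:=-\sum_{i<j}W_{ij}S^z_iS^z_j-h\sum_iS^z_i-b\sum_iS^x_i,\qquad
Z_N^{\rm Q}:=\Tr e^{-\beta\hat H_N},
\]
where $S^x,S^z$ are the Pauli matrices. In these units the classical model with $b=h=0$ is critical at $\beta=1$.

Let $\nu_b$ be the law of a path $s:[0,1]\to\{-1,1\}$ with a uniform initial sign, which flips at the points of a Poisson process of rate $\beta b$ conditioned to have an even number of points. The Feynman--Kac formula (see~\cite[Appendix~B]{LRRS21} and~\cite[Section~1.2]{MW26b}) states that
\begin{equation}\label{eq:FK}
Z_N^{\rm Q}=\big(2\cosh\beta\sqrt{b^2+h^2}\big)^NZ_N
\quad\text{for}\quad \cH=L^2[0,1],\quad P(ds)\propto e^{\beta h\int_0^1s(t)dt}\,\nu_b(ds).
\end{equation}
This measure $P$ has an external field when $h\ne0$.

\subsection{Limiting free energy and the self-overlap}
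Let $\cS$ be the space of self-adjoint Hilbert--Schmidt operators on $\cH$, with the Hilbert--Schmidt norm $\|\cdot\|$. The self-overlap is $R:=N^{-1}\sum_is_i\otimes s_i\in\cS$. For $A\in\cS$ write $\chi_A(s):=s\cdot As$. For a bounded Borel function $\psi$ on $\B$, define the free energy and the \emph{corrected} free energy by
\begin{align*}
f(\psi)&:=\lim_{N\to\infty}\frac1N\E\ln\int e^{H_N(\bs)+\sum_i\psi(s_i)}\,dP^{\otimes N},\\
p(\psi)&:=\lim_{N\to\infty}\frac1N\E\ln\int e^{H_N(\bs)-\frac12\E H_N(\bs)^2+\sum_i\psi(s_i)}\,dP^{\otimes N}.
\end{align*}
The following formula is known for finite-dimensional spins~\cite{Chen23a,Chen23b} and for the quantum model~\cite{MW25}. We include a short proof in the present generality.

\begin{prop}\label{prop:formula}
Both limits exist, and
\begin{equation}\label{eq:formula}
f(\psi)=\max_{A\in\cS}\Big\{p(\psi+\chi_A)-\frac{\|A\|^2}{\beta^2}\Big\}.
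\end{equation}
Every maximizer satisfies $\|A\|\le\beta^2/2$.
\end{prop}

Let $\Omega=\Omega(\beta,P)$ be the set of maximizers for $\psi=0$. Its elements, multiplied by $2/\beta^2$, are the candidate values of the self-overlap.

\begin{prop}\label{prop:unique}
We have $|\Omega|=1$ in each of the following cases.
\begin{enumerate}[label=\textup{\roman*)}]
\item $\beta\le2$, with $P$ arbitrary.
\item $\omega(P):=\sup_{\|B\|\le1}\var_P(\chi_B)<2\beta^{-2}e^{-6\beta^2}$.
\item Almost surely, if $P$ is replaced by $P_K\propto e^{\chi_K}P$ with $K=\sum_ku_kB_k$. Here $(B_k)$ is an orthonormal basis of $\cS$, and the $u_k$ are independent random variables with densities such that $\sum_ku_k^2<\infty$ almost surely.
\end{enumerate}
\end{prop}

\subsection{Main results}
Let $d_2$ denote the quadratic Wasserstein distance between laws.

\begin{thm}\label{thm:general}
Let $\beta>0$ and let $P$ be a probability measure on $\B$.
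\begin{enumerate}[label=\textup{\roman*)}]
\item If $|\Omega|=1$, then $d_2\big(Y_N,\cN(0,\var Y_N)\big)\to0$.
\item We have $\var Y_N\le\beta^2/2$. If $P$ has an external field, then $\liminf_N\var Y_N>0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:quantum}
Let $b\ge0$ and $h\ne0$. Then $\var\ln Z_N^{\rm Q}$ is of order $N$ for every $\beta>0$. Moreover,
\[
\frac{\ln Z_N^{\rm Q}-\E\ln Z_N^{\rm Q}}{\sqrt{\var\ln Z_N^{\rm Q}}}\overset{d}{\longrightarrow}\cN(0,1)
\]
in each of the following cases.
\begin{enumerate}[label=\textup{\roman*)}]
\item \textup{(All fields.)} $\beta\le2$.
\item \textup{(All temperatures.)} $\beta$ is arbitrary and $(b,h)\notin[1/\Lambda,\Lambda]\times[-\Lambda,\Lambda]$, where $\Lambda=\Lambda(\beta)<\infty$.
\end{enumerate}
\end{thm}

Thus the theorem covers the predicted glass phase above half the classical critical temperature, and it covers weak transverse fields at every temperature. For classical spins we obtain a statement with no restriction on the temperature or the strength of the field. It follows at once from Theorem~\ref{thm:general} and Proposition~\ref{prop:unique}(iii), because $\chi_K$ is even.

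\begin{cor}\label{cor:vector}
Let $\cH=\R^n$ and $\beta>0$, and let $P$ have an external field. For Lebesgue-almost every symmetric $n\times n$ matrix $K$, the model with single-spin measure $P_K$ has $\var\ln Z_N$ of order $N$, and $Y_N/\sqrt{\var Y_N}\overset{d}{\longrightarrow}\cN(0,1)$.
\end{cor}

This applies to XY and Heisenberg spins with anisotropy $K$, and to bounded soft spins with crystal field $K\in\R$.

\begin{rem}[What is not proved]
For the quantum model with $\beta>2$ and $(b,h)$ in the compact set of Theorem~\ref{thm:quantum}(ii), our central limit theorem is conditional on $|\Omega|=1$. Proposition~\ref{prop:unique}(iii) gives it there only after an arbitrarily small random change of the path measure. Also, we normalize by the true variance and do not prove that $\var Y_N$ converges.
\end{rem}

\begin{rem}[The self-overlap]
Suppose $\Omega=\{A\}$. By Lemma~\ref{lem:empirical} and~\eqref{eq:subgradient} below, $\tr(RB)\to2\beta^{-2}\tr(AB)$ in probability for every $B\in\cS$. In the quantum model, cyclic shifts of time preserve $\Omega$, so $A$ is shift invariant. This invariance is stated as an expected property in~\cite{MW26a}. Proposition~\ref{prop:unique}(i) gives it for $\beta\le2$ and all $b$ and $h$.
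\end{rem}

\subsection{Related results}
\textbf{Classical models.} High-temperature central limit theorems go back to~\cite{ALR87} at zero field and to~\cite{GT02b} in a field. The all-temperature result of~\cite{CDP17} covers mixed even $p$-spin Ising models and identifies the limiting variance. For the spherical ground state, see~\cite{CS17}. At zero field and low temperature the variance of the Ising log partition function is of order $N^{1/3}$~\cite{OAI26}, so Theorem~\ref{thm:general}(ii) needs the field.

\textbf{Quantum models.} At $h=0$, the free energy equals its annealed value for $\beta<1$~\cite{LRRS21}, and replica symmetry is broken at low temperature and small $b$~\cite{LMRW21}. Manai and Warzel proved that the self-overlap concentrates in the corrected model~\cite{MW25,MW26a}. For the true model they proved concentration around its Gibbs mean when $b>4\tanh\beta b$, a regime without replica order~\cite{MW26b}. A high-temperature central limit theorem for the SYK model appears in~\cite{KNNS26}.

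\textbf{Methods.} The self-overlap correction comes from Mourrat's Hamilton--Jacobi approach and was developed in~\cite{Chen23a,Chen23b}. We combine it with the interpolation of~\cite{GT02a}. The fact that the disorder is log-concave given a Gibbs sample was exploited by Aronow and Lopatto~\cite{AL26}, and together with permutation symmetry by Ho~\cite{Ho26}. We use it for a different purpose, to couple the disorders seen from two nearby configurations. Expansions in subgraph sums and the normality of connected sums are classical~\cite{Jan94}. The algebra of tree diagrams in Lemmas~\ref{lem:diagram} and~\ref{lem:stable} follows~\cite{MoW22,JP24}.

\subsection{Organization and notation}
Section~\ref{sec:corrected} proves Propositions~\ref{prop:formula} and~\ref{prop:unique}, and shows that $|\Omega|=1$ forces the empirical distribution of the spins to concentrate. Section~\ref{sec:clt} proves Theorem~\ref{thm:general}(i). Section~\ref{sec:variance} proves Theorem~\ref{thm:general}(ii) and Theorem~\ref{thm:quantum}.

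We write $\Q$ for the joint law of $(\bs,g)$ under $\E\la\cdot\ra$, and $\|\cdot\|_q$ for the norm of $L^q$. Every log partition function that appears has a $g$-gradient of squared norm at most $\beta^2N/2$. By the Gaussian Poincar\'e inequality, its variance obeys the same bound.

\section{The corrected free energy: proofs of Propositions~\ref{prop:formula} and~\ref{prop:unique}}\label{sec:corrected}

\subsection{Concavity in the single-spin measure}
We begin with a bound on the law of one spin.

\begin{lem}\label{lem:cavity}
Let $\|\psi\|_\infty\le M$, and let $\la\cdot\ra_\psi$ be the Gibbs average in the definition of either $f(\psi)$ or $p(\psi)$. For every Borel function $u\ge0$,
\[
\E\la u(s_N)\ra_\psi\le e^{3\beta^2+2M}\int u\,dP.
\]
\end{lem}

\begin{proof}
Let $V$ be the part of the exponent that involves $s_N$, and let $\la\cdot\ra_c$ be the Gibbs average with $V$ removed. It does not depend on $(g_{jN})_{j<N}$, and under it $s_N$ has law $P$. Since $1/\la e^V\ra_c\le\la e^{-V}\ra_c$,
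\[
\E\la u(s_N)\ra_\psi\le\E\big\la u(s_N)\,e^{V(\bs)-V(\bs')}\big\ra_c,
\]
where $\bs'$ is an independent replica. Given the two replicas, $V(\bs)-V(\bs')$ is Gaussian, with variance at most $4\beta^2$ and mean at most $\beta^2/2+2M$.
\end{proof}

The function $p$ is convex in $\psi$. Part (ii) of the next lemma says that it is also midpoint concave in $e^\psi$.

\begin{lem}\label{lem:p}
The limit $p(\psi)$ exists and has the following properties.
\begin{enumerate}[label=\textup{\roman*)}]
\item It is convex and non-decreasing in $\psi$, and $p(\psi+c)=p(\psi)+c$ for $c\in\R$.
\item For bounded $\psi$ and $\chi$, we have $p(\psi+\chi)+p(\psi-\chi)\le2p(\psi+\ln\cosh\chi)$.
\item If $\|\psi\|_\infty,\|\psi'\|_\infty\le M$, then $|p(\psi)-p(\psi')|\le e^{3\beta^2+2M}\int|\psi-\psi'|\,dP$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_N(\psi_1,\dots,\psi_N)$ be the expected corrected log partition function with potential $\psi_i$ at site $i$. Write $a_N(\psi)$ when all the potentials equal $\psi$. The covariance of $H_N$ is
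\begin{equation}\label{eq:cov}
C_N(\bs,\bs')=\frac{\beta^2}{2N}\Big\|\sum_is_i\otimes s_i'\Big\|^2-\frac{\beta^2}{2N}\sum_i|s_i|^2|s_i'|^2.
\end{equation}
Split the sites into blocks of sizes $n$ and $N-n$. Convexity of the squared norm gives $C_N-C_n-C_{N-n}\le\beta^2$. Interpolate the covariance linearly from $C_n+C_{N-n}$ to $C_N$, always subtracting half the variance from the exponent. By Gaussian integration by parts, the derivative of the expected log partition function is $-\frac12\E\la(C_N-C_n-C_{N-n})(\bs,\bs')\ra$. Hence
\begin{equation}\label{eq:super}
a_N(\psi_1,\dots,\psi_N)\ge a_n(\psi_1,\dots,\psi_n)+a_{N-n}(\psi_{n+1},\dots,\psi_N)-\frac{\beta^2}2.
\end{equation}
Jensen's inequality gives $a_N(\psi)\le N\|\psi\|_\infty$, so $p(\psi)$ exists by Fekete's lemma. The properties in (i) already hold for $a_N/N$.

For (ii), take independent uniform signs $\epsilon_i$, and let $n$ be the number of positive ones. By Jensen's inequality and~\eqref{eq:super},
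\[
a_N(\psi+\ln\cosh\chi)\ge\E_\epsilon\,a_N(\psi+\epsilon_1\chi,\dots,\psi+\epsilon_N\chi)
\ge\E_\epsilon\big[a_n(\psi+\chi)+a_{N-n}(\psi-\chi)\big]-\frac{\beta^2}2.
\]
Divide by $N$ and let $N\to\infty$. For (iii), differentiate $a_N/N$ along the segment from $\psi$ to $\psi'$ and apply Lemma~\ref{lem:cavity}.
\end{proof}

If $A_k\to A$ weakly in $\cS$, then $\chi_{A_k}\to\chi_A$ pointwise and boundedly. By (iii), the map $A\mapsto p(\psi+\chi_A)$ is therefore weakly sequentially continuous. By (i), it is also $1$-Lipschitz.

\subsection{Proof of Proposition~\ref{prop:formula}}
\begin{proof}
Let $G(A)$ be the expression in braces in~\eqref{eq:formula}. If $\|A\|>\beta^2/2$, the Lipschitz bound shows that shrinking $A$ radially to norm $\beta^2/2$ strictly increases $G$. On the ball of that radius, $G$ is weakly upper semicontinuous, so it attains its maximum.

By~\eqref{eq:cov}, $\frac12\E H_N(\bs)^2$ is within $\beta^2/4$ of $N\beta^2\|R\|^2/4$. Also $N\tr(AR)=\sum_i\chi_A(s_i)$ and
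\begin{equation}\label{eq:square}
\frac{\beta^2}4\|R\|^2=\tr(AR)-\frac{\|A\|^2}{\beta^2}+\frac1{\beta^2}\Big\|A-\frac{\beta^2}2R\Big\|^2.
\end{equation}
Dropping the last term shows that the lower limit in the definition of $f(\psi)$ is at least $G(A)$.

For the upper limit, let $\Pi$ be an orthogonal projection of finite rank. Since $0\preceq R\preceq I$,
\[
\|R\|^2\le\|\Pi R\Pi\|^2+2\tr(\Pi^\perp R^2)\le\|\Pi R\Pi\|^2+\frac2N\sum_i|\Pi^\perp s_i|^2.
\]
Let $\mathcal A$ be a finite $\eta$-net of $\{A:A=\Pi A\Pi,\ \|A\|\le\beta^2/2\}$. Apply~\eqref{eq:square} to $\Pi R\Pi$ and the point of $\mathcal A$ nearest to $\frac{\beta^2}2\Pi R\Pi$. This bounds the partition function by a sum of $|\mathcal A|$ corrected partition functions, each with an explicit deterministic prefactor. Their logarithms have variance $O(N)$, so the upper limit is at most
\[
\max_{A\in\mathcal A}\Big\{p\Big(\psi+\chi_A+\frac{\beta^2}2|\Pi^\perp s|^2\Big)-\frac{\|A\|^2}{\beta^2}\Big\}+\frac{\eta^2}{\beta^2}.
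\]
Let $\eta\to0$ and then $\Pi\uparrow I$. By Lemma~\ref{lem:p}(iii), the effect of the term $|\Pi^\perp s|^2$ vanishes uniformly in $A$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unique}}
\begin{proof}
Suppose $A+B$ and $A-B$ both belong to $\Omega$, with $B\ne0$. Then $\|A\|,\|B\|\le\beta^2/2$. Put $\chi=\chi_B-c$ for a constant $c$. Comparing the two maximizers with their midpoint and using Lemma~\ref{lem:p}(ii), we get
\begin{equation}\label{eq:two}
\frac{2\|B\|^2}{\beta^2}\le p(\chi_A+\chi)+p(\chi_A-\chi)-2p(\chi_A)\le2\big[p(\chi_A+\ln\cosh\chi)-p(\chi_A)\big].
\end{equation}

(i) Since $\|s\otimes s-s'\otimes s'\|^2\le2$ on $\B$, we may choose $c$ so that $|\chi|\le\|B\|/\sqrt2$. The right side of~\eqref{eq:two} is then at most $2\ln\cosh(\|B\|/\sqrt2)<\|B\|^2/2$. This forces $\beta>2$.

(ii) Choose $c=\int\chi_B\,dP$, so that $|\chi|\le\beta^2$. By Lemma~\ref{lem:p}(iii) with $M=3\beta^2/2$, the right side of~\eqref{eq:two} is at most $e^{6\beta^2}\omega(P)\|B\|^2$. This contradicts the hypothesis.

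(iii) The set $\Omega(\beta,P_K)$ is the set of maximizers in~\eqref{eq:formula} for $\psi=\chi_K$. If $A$ belongs to it, then the trial operator $A-tB$ gives
\begin{equation}\label{eq:subgradient}
f(\chi_{K+tB})\ge f(\chi_K)+\frac{2t}{\beta^2}\tr(AB)-\frac{t^2}{\beta^2}\|B\|^2.
\end{equation}
Hence $\tr(AB_k)$ is the same for all maximizers whenever $t\mapsto f(\chi_{K+tB_k})$ is differentiable at $0$. This function is convex, so it has at most countably many points of non-differentiability. By Fubini's theorem, almost surely it is differentiable at $0$ for every $k$.
\end{proof}

\subsection{Concentration of the empirical distribution}
\begin{lem}\label{lem:empirical}
Suppose $|\Omega|=1$.
\begin{enumerate}[label=\textup{\roman*)}]
\item For every bounded Borel function $\psi$, the map $t\mapsto f(t\psi)$ is differentiable at $0$, and $N^{-1}\sum_i\psi(s_i)$ converges in $\Q$-probability to the derivative.
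\item For every $\kappa>0$ there are sets $\mathcal T_N\subset\B^N$ with $\Q(\bs\in\mathcal T_N)\to1$ and the following property. Any $\bs,\bs'\in\mathcal T_N$ satisfy $\sum_i|s_i-s'_{\pi(i)}|^2\le\kappa^2N$ for some permutation $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $A_t$ be a maximizer in~\eqref{eq:formula} for $t\psi$. As $t\to0$, every weak limit point of $A_t$ lies in $\Omega$. Thus $A_t\to A_0$ weakly. For $0<t<u$, formula~\eqref{eq:formula} and convexity give
\[
\frac{f(\pm t\psi)-f(0)}t\le\frac{p(\chi_{A_{\pm t}}\pm t\psi)-p(\chi_{A_{\pm t}})}t\le\frac{p(\chi_{A_{\pm t}}\pm u\psi)-p(\chi_{A_{\pm t}})}u.
\]
Add the two inequalities and let $t\downarrow0$. The jump of the derivative at $0$ is at most
\[
\frac{p(\chi_{A_0}+u\psi)+p(\chi_{A_0}-u\psi)-2p(\chi_{A_0})}u\le u\|\psi\|_\infty^2,
\]
by Lemma~\ref{lem:p}(ii). Since $u$ is arbitrary, there is no jump. Next, $N^{-1}\ln\la e^{t\sum_i\psi(s_i)}\ra\to f(t\psi)-f(0)$ in probability. The exponential Markov inequality, with small $t$ of either sign, gives the convergence.

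(ii) Fix $\theta>0$. Choose a compact set whose complement has $P$-measure at most $e^{-3\beta^2}\theta$, and cut it into finitely many Borel cells of diameter at most $\theta$. By (i), the fraction of spins in each cell has a deterministic limit. By Lemma~\ref{lem:cavity}, these limits add up to at least $1-\theta$.

Let $\mathcal T_N$ consist of the configurations whose cell fractions are within $\ell^1$-distance $\theta$ of the limits. Two of them can be matched so that all but $3\theta N$ pairs of spins share a cell. It remains to take $\theta^2+12\theta\le\kappa^2$.
\end{proof}

\section{The central limit theorem: proof of Theorem~\ref{thm:general}(i)}\label{sec:clt}

\subsection{Setting and outline of the proof}
We expand $Y_N$ in sums over forests. Trees give Gaussian terms, and the main task is to show that disconnected forests do not contribute.

For a graph $\alpha$, write $|\alpha|$ for its number of edges, counted with multiplicity. Trees and forests are always simple graphs. For a forest $\ff$ with $k\ge1$ components and no isolated vertices, set
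\[
U_\ff:=N^{-k/2}\sum_\iota\prod_{uv\in E(\ff)}W_{\iota(u)\iota(v)},
\]
where $\iota$ runs over the injections of the vertex set into $[N]$. These variables are centered, and they are orthogonal for non-isomorphic forests. Since $\ff$ has $|\ff|+k$ vertices, $\E U_\ff^2\to|\Aut\ff|$. Put $c_\ff:=\E[Y_NU_\ff]/\E U_\ff^2$. Below, sums over forests and trees run over isomorphism classes.

\begin{lem}\label{lem:forest}
For every $L\ge1$, we have $\limsup_N\big\|Y_N-\sum_{|\ff|\le L}c_\ff U_\ff\big\|_2^2\le\beta^2/(2L)$.
\end{lem}

\begin{lem}\label{lem:normal}
For finitely many non-isomorphic trees $T$, the variables $U_T$ converge jointly, in law and in all moments, to independent centered Gaussian variables with variances $|\Aut T|$.
\end{lem}

\begin{lem}\label{lem:disconnected}
If $|\Omega|=1$ and $\ff$ has at least two components, then $c_\ff\to0$.
\end{lem}

The last lemma needs rooted sums. A \emph{diagram} is a finite loopless multigraph $\alpha$ with a root $o$. Define $x^\alpha=x^\alpha(W)\in\R^N$ by
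\[
x_i^\alpha:=\sum_{\iota:\,\iota(o)=i}\ \prod_{uv\in E(\alpha)}W_{\iota(u)\iota(v)},
\]
again over injections $\iota$. For the one-vertex diagram this is the all-ones vector.

\begin{lem}\label{lem:diagram}
\begin{enumerate}[label=\textup{\roman*)}]
\item Suppose the components of $\alpha$ that do not contain the root are $r\ge0$ trees, each with at least one edge. Then $\|x_1^\alpha\|_q=O(N^{r/2})$ for every $q<\infty$.
\item Suppose $\alpha$ is connected and is not a tree. Then there is a fixed linear combination $y$ of the vectors $x^T$, over rooted trees with $|T|<|\alpha|$, such that $\|x^\alpha_1-y_1\|_2\to0$.
\end{enumerate}
\end{lem}

Write $|x|_N^2:=N^{-1}\sum_ix_i^2$. We call a sequence of permutation-equivariant maps $W\mapsto x(W)\in\R^N$ \emph{stable} if the following holds. For every $\eps>0$ there are $\delta>0$ and permutation-invariant sets $\mathcal G_N$ with $\liminf_N\mathbb P(W\in\mathcal G_N)\ge1-\eps$, such that
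\[
W,W'\in\mathcal G_N\ \text{ and }\ \|W-W'\|_{\rm op}\le\delta\qquad\Longrightarrow\qquad|x(W)-x(W')|_N\le\eps.
\]

\begin{lem}\label{lem:stable}
For every rooted tree $T$, the vector $x^T$ is stable.
\end{lem}

The next lemma plays the role that disorder chaos plays in~\cite{CDP17}. For a rooted tree $T$, let
\[
M_T(\bs,g):=\Big(\frac1N\sum_ix_i^Ts_i\Big)\cdot\Big(\frac1N\sum_js_j\Big).
\]

\begin{lem}\label{lem:key}
If $|\Omega|=1$, then $\var_\Q(M_T)\to0$ for every rooted tree $T$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:general}(i)}
\begin{proof}[Proof, assuming Lemmas~\ref{lem:forest}--\ref{lem:disconnected}]
Fix $L$, and let $S_N:=\sum_{|T|\le L}c_TU_T$, the sum being over trees. By Lemmas~\ref{lem:forest} and~\ref{lem:disconnected},
\[
\limsup_N\|Y_N-S_N\|_2\le\beta/\sqrt{2L}.
\]
The coefficients $c_T$ are bounded in $N$, because $\|Y_N\|_2^2\le\beta^2/2$. Applying Lemma~\ref{lem:normal} along subsequences on which they converge, we get $d_2(S_N,\cN(0,\var S_N))\to0$. The standard deviations of $S_N$ and $Y_N$ differ by at most $\|Y_N-S_N\|_2$. Therefore
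\[
\limsup_Nd_2\big(Y_N,\cN(0,\var Y_N)\big)\le2\beta/\sqrt{2L},
\]
and we let $L\to\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:forest}}
\begin{proof}
Put $X=\ln Z_N$, and expand it in the orthonormal Hermite basis in the variables $g_{ij}$. The basis is indexed by multigraphs $S$ on $[N]$, and we denote the coefficients by $\hat X(S)$. We have
\[
\sum_S|S|\,\hat X(S)^2=\E|\nabla X|^2\le\beta^2N/2,
\]
so the terms with $|S|>L$ have total weight at most $\beta^2N/(2L)$.

Suppose $|S|\le L$ and $S$ is not a forest. Then $S$ contains a cycle $C$ of length $\ell\in[2,L]$, where a double edge counts as a cycle of length two. The mixed derivative $\partial_CX$ equals $(\beta/\sqrt N)^\ell$ times a joint Gibbs cumulant of $\ell$ variables of the form $s_i\cdot s_j$, each bounded by one. Hence, uniformly in $C$,
\[
\sum_{S\supseteq C}\hat X(S)^2\le\E(\partial_CX)^2=O(N^{-\ell}).
\]
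There are at most $N^\ell$ such cycles, so these terms have total weight $O(1)$.

Finally, $X$ is invariant under permutations of the sites, so isomorphic forests have equal coefficients. The projection of $Y_N$ on the forests with at most $L$ edges is therefore $\sum_{|\ff|\le L}c_\ff U_\ff$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:normal}}
\begin{proof}
Expand $\E\,U_{T_1}\cdots U_{T_q}$ over $q$-tuples of injections, and let $m=\sum_a|T_a|$. A tuple contributes only if every edge of the union of the images is covered an even number of times. The union then has at most $m/2$ edges. Each of its $c$ components contains at least two of the trees, so $c\le q/2$. It has at most $m/2+c$ vertices, so its overlap pattern contributes $O(N^{c-q/2})$.

The surviving patterns have $c=q/2$. In them the trees are matched in pairs with identical images, and different pairs are vertex-disjoint. Counting these patterns gives Wick's formula with the stated covariances.
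\end{proof}

\subsection{Proof of Lemma~\ref{lem:diagram}}
\begin{proof}
Expand each power of $g_{ij}$ in Hermite polynomials. This writes $x_1^\alpha$ as a fixed linear combination of terms indexed by the multigraphs $\alpha'$ obtained from $\alpha$ by deleting pairs of parallel edges. Each deleted pair leaves a factor $N^{-1}$.

Consider one such $\alpha'$, and let $j$ be the number of deleted pairs. Let $\alpha'$ have $I$ isolated non-root vertices, $v$ other non-root vertices, and $c$ components that have an edge and do not contain the root. Its cycle rank is $z=|\alpha'|-v+c\ge0$. Summing over the images of the isolated vertices gives a factor $(1+o(1))N^I$. Distinct Hermite monomials are orthogonal, and each occurs a bounded number of times. So the term has squared $L^2$ norm
\[
O\big(N^{2I-2j+v-|\alpha'|}\big)=O\big(N^{2I-2j+c-z}\big).
\]
Restoring one pair merges at most two components, so $j\ge I+c-r$. The $r$ rootless trees are not affected by the deletions, so $c\ge r$. The exponent is thus at most $2r-c-z\le r$. This proves (i) for $q=2$. The other moments follow from hypercontractivity, which makes all $L^q$ norms comparable on Gaussian polynomials of bounded degree.

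If $r=0$, the term tends to zero in $L^2$ unless $c=z=0$ and $j=I$. In that case it equals $(1+o(1))x_1^T$, where the tree $T$ is the component of the root in $\alpha'$. If $\alpha$ is not a tree, then $j\ge1$ for such a term, so $|T|<|\alpha|$. This proves (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stable}}
\begin{proof}
Constant vectors are stable, and so are linear combinations of stable vectors. We use three further closure properties.
\begin{enumerate}[label=(\alph*)]
\item If $x$ is equivariant, each $x^{(k)}$ is stable, and $\lim_k\limsup_N\E|x-x^{(k)}|_N^2=0$, then $x$ is stable. To see this, intersect the sets $\mathcal G_N$ of $x^{(k)}$ with the event that $|x-x^{(k)}|_N$ is small, and use Markov's inequality.
\item If $x$ is stable and $\E|x|_N^2$ is bounded, then $Wx$ is stable. Indeed, $\|W\|_{\rm op}\le3$ with probability tending to one, and
\[
|Wx(W)-W'x(W')|_N\le\|W\|_{\rm op}\,|x(W)-x(W')|_N+\|W-W'\|_{\rm op}\,|x(W')|_N.
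\]
\item If $x$ and $y$ are stable and their coordinates have bounded eighth moments, then the coordinatewise product $xy$ is stable. After both vectors are truncated to $[-k,k]$ the product is Lipschitz, hence stable, and (a) removes the truncation.
\end{enumerate}

We argue by induction on $|T|$. The case $|T|=0$ is trivial, and Lemma~\ref{lem:diagram}(i) supplies the moment bounds in (b) and (c).

If the root has degree at least two, split $T$ at the root into smaller rooted trees $T_1$ and $T_2$. Sorting pairs of injections by their overlap gives
\[
x^{T_1}x^{T_2}=x^T+\sum_\alpha x^\alpha,
\]
where each $\alpha$ identifies some non-root vertices of $T_1$ with non-root vertices of $T_2$.

If the root has degree one, let $T'$ be $T$ without its root, rooted at the neighbor of the old root. Then
\[
Wx^{T'}=x^T+\sum_\alpha x^\alpha,
\]
where each $\alpha$ identifies the root of $T$ with a non-root vertex of $T'$.

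In both cases the left side is stable by induction and (b) or (c). Each $\alpha$ is connected and has $|T|$ edges but fewer vertices than $T$, so it is not a tree. By Lemma~\ref{lem:diagram}(ii), induction and (a), each $x^\alpha$ is stable. Hence so is $x^T$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}
We use the following theorem of Bakry--\'Emery~\cite{BE85} and Otto--Villani~\cite{OV00}. If $\mu\propto e^{-V}$ is a probability measure on a Euclidean space with $\nabla^2V\succeq I$, then every probability measure $\rho$ satisfies
\begin{equation}\label{eq:transport}
d_2(\rho,\mu)^2\le2\int\ln\frac{d\rho}{d\mu}\,d\rho\le\int\Big|\nabla\ln\frac{d\rho}{d\mu}\Big|^2d\rho,
\end{equation}
where the second inequality is for smooth positive densities.

\begin{proof}
Write $H_N(\bs)=\phi(\bs)\cdot g$, where $\phi(\bs)=\beta N^{-1/2}(s_i\cdot s_j)_{i<j}$. Under $\Q$, the conditional law of $g$ given $\bs$ is
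\[
\mu_\bs(dg)\propto\exp\Big(\phi(\bs)\cdot g-\ln Z_N(g)-\frac{|g|^2}2\Big)\,dg.
\]
Since $\ln Z_N$ is convex in $g$, the bounds~\eqref{eq:transport} apply to $\mu_\bs$. The logarithm of $d\mu_{\bs'}/d\mu_\bs$ has the constant gradient $\phi(\bs')-\phi(\bs)$. Also $|s_i\cdot s_j-s_i'\cdot s_j'|\le|s_i-s_i'|+|s_j-s_j'|$. Therefore
\begin{equation}\label{eq:close}
d_2(\mu_\bs,\mu_{\bs'})^2\le|\phi(\bs)-\phi(\bs')|^2\le2\beta^2\sum_i|s_i-s_i'|^2.
\end{equation}

Suppose the lemma fails. Since $|M_T|\le|x^T|_N$, the fourth moments of $M_T$ are bounded. So $M_T$ does not concentrate in probability around a median. Along a subsequence there are then $\eta\in(0,1/2)$ and numbers $a_N$ such that
\[
\Q(M_T\le a_N)\ge\eta,\qquad\Q(M_T\ge a_N+\eta)\ge\eta.
\]
Take $\delta$ and $\mathcal G_N$ from the stability of $x^T$ with $\eps=\eta/4$. Choose $D$ with $\mathbb P(|x^T|_N>D)\le\eta/4$ for all $N$. Intersect each of the two events above with $\{W\in\mathcal G_N,\ |x^T|_N\le D\}$, and call the results $\mathcal E$ and $\mathcal E'$. They are invariant under simultaneous permutations of $\bs$ and $g$. For large $N$, each has probability at least $\eta/3$.

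Fix $\kappa>0$ with $3\beta\kappa\le\delta$ and $4D\kappa\le\eta$, and take $\mathcal T_N$ from Lemma~\ref{lem:empirical}(ii). For large $N$ there are $\bs,\bs'\in\mathcal T_N$ such that the sections of the two events satisfy
\[
\mu_\bs(\mathcal E_\bs)\ge\eta/4,\qquad\mu_{\bs'}(\mathcal E'_{\bs'})\ge\eta/4.
\]
Permuting $\bs'$ preserves the second bound, so we may assume that $\sum_i|s_i-s_i'|^2\le\kappa^2N$.

By~\eqref{eq:transport}, conditioning $\mu_\bs$ on $\mathcal E_\bs$ moves it by at most $\sqrt{2\ln(4/\eta)}$ in $d_2$, and likewise for $\bs'$. Combining this with~\eqref{eq:close}, we find $g\in\mathcal E_\bs$ and $g'\in\mathcal E'_{\bs'}$ with
\[
|g-g'|\le\beta\kappa\sqrt{2N}+2\sqrt{2\ln(4/\eta)}.
\]
The corresponding matrices satisfy $\|W-W'\|_{\rm op}\le\sqrt{2/N}\,|g-g'|\le\delta$ for large $N$, and both lie in $\mathcal G_N$. Stability and the Cauchy--Schwarz inequality give
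\[
|M_T(\bs,g)-M_T(\bs',g')|\le|x^T(W)-x^T(W')|_N+2D\kappa\le\frac{3\eta}4.
\]
But the left side is at least $\eta$, by the definition of $\mathcal E$ and $\mathcal E'$. This is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:disconnected}}
\begin{proof}
Let $\ff$ have $k\ge2$ components. Choose one of them, and in it a leaf $\ell$ with neighbor $o$. Let $T$ be that component with $\ell$ removed, rooted at $o$. Let $\ff'$ be the union of the other $k-1$ components. For $i\ne j$, set
\[
y_{ij}:=N^{-(k-1)/2}\sum_{\iota:\,\iota(o)=i,\ \iota(\ell)=j}\ \prod_{uv\in E(\ff)\setminus\{o\ell\}}W_{\iota(u)\iota(v)}.
\]
Then $U_\ff=N^{-1/2}\sum_{i\ne j}W_{ij}y_{ij}$, and $y_{ij}$ does not depend on $W_{ij}$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E[Y_NU_\ff]=\frac\beta{N^2}\sum_{i\ne j}\E\big[\la s_i\cdot s_j\ra\,y_{ij}\big].
\end{equation}

We claim that $\|y_{ij}-x_i^TU_{\ff'}\|_2\to0$. By symmetry this norm does not depend on the pair $i\ne j$. Sorting by overlaps,
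\[
x_i^TU_{\ff'}=N^{-(k-1)/2}\sum_\alpha x_i^\alpha,
\]
where $\alpha$ runs over the ways of identifying some vertices of $T$ with vertices of $\ff'$. The term with no identification differs from $y_{ij}$ only by the injections whose image contains $j$. These form a fraction $O(1/N)$ of all injections, so by orthogonality they contribute $O(N^{-1/2})$ in $L^2$. Every other $\alpha$ has at most $k-2$ rootless components, and these are trees of $\ff'$. By Lemma~\ref{lem:diagram}(i), it also contributes $O(N^{-1/2})$. This proves the claim.

Since $|s_i\cdot s_j|\le1$, we may replace $y_{ij}$ by $x_i^TU_{\ff'}$ in~\eqref{eq:ibp} and add the terms $i=j$, with total error $o(1)$. Thus
\[
\E[Y_NU_\ff]=\beta\,\E\big[\la M_T\ra\,U_{\ff'}\big]+o(1).
\]
The variable $U_{\ff'}$ is centered and bounded in $L^2$. Moreover $\var\la M_T\ra\le\var_\Q(M_T)\to0$ by Lemma~\ref{lem:key}. Hence $c_\ff\to0$.
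\end{proof}

\section{The variance and the quantum model}\label{sec:variance}

\subsection{Proof of Theorem~\ref{thm:general}(ii)}
\begin{proof}
The upper bound is the Poincar\'e inequality. For the lower bound, put $m=\E\la s_N\ra\in\cH$. By exchangeability,
\[
|m|^2\le\E\Big\la\Big|\frac1N\sum_is_i\Big|^2\Big\ra\le\frac1N+\frac{N-1}N\,\E\la s_1\cdot s_2\ra.
\]
Projecting $\ln Z_N$ on the span of the $g_{ij}$ gives
\[
\var Y_N\ge\frac{\beta^2}{N^2}\binom N2\big(\E\la s_1\cdot s_2\ra\big)^2.
\]
So it suffices to bound $w\cdot m$ below by a positive constant, where $P\propto e^{w\cdot s}P_0$.

Let $\la\cdot\ra_c$ be the Gibbs average in which the couplings of the last spin are removed and that spin has law $P_0$. For $a\in[-1,1]$, set
\[
V_a(\bs):=a\,w\cdot s_N+\beta\sum_{j<N}W_{jN}\,s_j\cdot s_N,\qquad\varphi(a):=\E\ln\la e^{V_a}\ra_c.
\]
Then $\varphi'(1)=w\cdot m$. Changing the signs of $s_N$ and of $(W_{jN})_j$ shows that $\varphi$ is even, so $\varphi'(0)=0$.

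Put $\Theta=\frac12(w\cdot s_N-w\cdot s_N')^2$ and $\bar\Theta=\la\Theta\ra_c=\int(w\cdot s)^2dP_0>0$. We have
\[
\varphi''(a)=\E\Big\la\Theta\exp\big(V_a(\bs)+V_a(\bs')-2\ln\la e^{V_a}\ra_c\big)\Big\ra_c.
\]
Apply Jensen's inequality under the probability measure $\E\la\Theta\,\cdot\,\ra_c/\bar\Theta$. Under this measure the Gaussian parts of $V_a(\bs)$ and $V_a(\bs')$ are centered, and the disorder keeps its original law. Since $\varphi(a)\le|w|+\beta^2/2$, we obtain $\varphi''(a)\ge\bar\Theta e^{-4|w|-\beta^2}$. Integrating over $[0,1]$ gives the same lower bound for $w\cdot m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quantum}}
\begin{proof}
By~\eqref{eq:FK}, $\ln Z_N^{\rm Q}$ and $\ln Z_N$ differ by a constant, and $P$ has an external field. Theorem~\ref{thm:general} gives the order of the variance, and it gives the central limit theorem once $|\Omega|=1$. Part (i) now follows from Proposition~\ref{prop:unique}(i).

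For part (ii) we use Proposition~\ref{prop:unique}(ii). Representing $B$ by its kernel and using the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:omega}
\omega(P)^2\le\int_{[0,1]^4}\cov_P\big(s(t_1)s(t_2),\,s(t_3)s(t_4)\big)^2\,dt.
\end{equation}
Let $\Delta=\sqrt{b^2+h^2}$ and $E_u=\exp\big(u\beta(hS^z+bS^x-\Delta)\big)$. For distinct times $t_1,\dots,t_q$ with cyclic gaps $u_1,\dots,u_q$, the one-spin Feynman--Kac formula reads
\[
\int s(t_1)\cdots s(t_q)\,dP=\frac{\Tr(S^zE_{u_1}\cdots S^zE_{u_q})}{\Tr E_1}.
\]
The matrix $E_u$ is within $e^{-2u\beta\Delta}$ of the rank-one projection on the top eigenvector of $hS^z+bS^x$. So this moment equals $(h/\Delta)^q+o(1)$ as $\Delta\to\infty$, uniformly in the direction of $(b,h)$. By dominated convergence in~\eqref{eq:omega}, $\omega(P)\to0$ as $\Delta\to\infty$.

If instead $h$ stays bounded and $b\to0$, then the path is constant with $P$-probability tending to one. On that event $s(t_1)s(t_2)=1$, so again $\omega(P)\to0$.

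Therefore, for each $\beta$, the hypothesis of Proposition~\ref{prop:unique}(ii) holds outside a set of the form $[1/\Lambda,\Lambda]\times[-\Lambda,\Lambda]$. This completes the proof.
\end{proof}

\end{document}
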